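# A short proof of the synthesis theorem for elastodynamic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guevara Vasquez, Milton and Onofrei characterized the response functions of undamped networks of springs and masses. They also showed that each admissible function is realized by a network, planar when the dimension is two, lying arbitrarily near the convex hull of the terminals. We give a short, self-contained proof. It rests on one device: a closed polygon in which each vertex is tied to the midpoint of its two neighbours. The energy of this device reduces to a single square. Attaching masses to its loose ends gives a resonant term of the response, and bracing them gives a static term. The proof is the same for every number and position of terminals, and in every dimension $d\ge2$.

## 1. The theorem and its history

Fix $d\ge 2$. A *network* consists of finitely many distinct points of $\mathbb R^d$, called nodes, a mass $m_p\ge0$ at each node $p$, and springs joining some pairs of nodes. A displacement $v$ assigns a vector $v_p\in\mathbb R^d$ to each node. Its *energy* (twice the stored elastic energy) is

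$$E(v)=\sum_{\text{springs }pq}k_{pq}\Big(\frac{p-q}{|p-q|}\cdot(v_p-v_q)\Big)^2,\qquad k_{pq}>0 .$$

At frequency $\omega$, the external force at $p$ is $\frac12\nabla_{v_p}E-\omega^2m_pv_p$.

The nodes $x_1,\dots,x_n$ are *terminals*, and the others are *interior*. We prescribe the terminal displacement $u=(u_1,\dots,u_n)\in\mathbb R^{nd}$ and require the external forces at the interior nodes to vanish. If this is impossible for some $u$, then $\omega$ is a *resonance*. Otherwise the terminal forces are $W(\omega)u$, and $W$ is the *response function*. Section 2 shows that these forces do not depend on the choice of interior solution.

A network is *noncrossing* if its springs, drawn as segments, meet only at common endpoints and contain no other nodes. For $d=2$ such networks are called *planar*.

An infinitesimal *rigid motion* is a map $r(x)=r_0+Rx$ with $R^T=-R$. Adding one to a displacement does not change the energy. A system of forces $f=(f_1,\dots,f_n)$ is *balanced* if its total force and total torque vanish, that is, if $\sum_i f_i\cdot r(x_i)=0$ for every rigid motion $r$.

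Call a function *admissible* if it has the form

$$W(\omega)=A-\omega^2M+\sum_{i}\frac{C_i}{\omega^2-\omega_i^2},\tag{1}$$

where the sum is finite, all matrices are real, symmetric and of size $nd\times nd$, and:

- $M=\operatorname{diag}(m_1I_d,\dots,m_nI_d)$ with $m_i\ge0$;
- the $\omega_i$ are positive and distinct, and the $C_i$ are positive semidefinite;
- $S=W(0)$ is positive semidefinite and has balanced columns.

**Theorem.** *Fix any terminals $x_1,\dots,x_n\in\mathbb R^d$.*

*(a) The response function of every network is admissible.*

*(b) Let $\Omega$ be an open convex set containing the terminals, and let $F$ be a finite set. Every admissible function is the response function of a noncrossing network whose interior nodes lie in $\Omega\setminus F$. If the function is constant, no masses are needed.*

For $d=2,3$, with $\Omega$ the open $\varepsilon$-neighbourhood of the convex hull of the terminals, this is the main result of Guevara Vasquez, Milton and Onofrei [1, Lemma 4, Theorems 1 and 4].

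### Previous work

Camar-Eddine and Seppecher [2] treated nondegenerate static networks in three dimensions. Milton and Seppecher [3] treated a single fixed frequency. To my knowledge, [1] contains the only proof of the full theorem. The extension to Rayleigh damping in [4] quotes the static synthesis from [1]. The "uniloadable" webs of [5, 6] are related, but they concern only loads that can be supported under tension.

The difficulty is to build a spring network with energy $(f\cdot u)^2$ for a given balanced $f$. In [1] this occupies Lemmas 6–11 and Theorems 2–3, and it requires:

1. two constructions for three terminals, according to a rank condition;
2. a sign argument that locates an auxiliary point for four terminals;
3. an induction on the number of terminals;
4. a separate base case in three dimensions, quoted from [2].

Resonant terms then require extra nodes and forces chosen to restore balance. The removal of crossings is quoted from [3].

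### What is new

The contribution is the proof. Lemma 2 is a telescoping sum, and Proposition 3 applies it to one explicit polygon. Together with the standard rigidity of a braced simplex, they replace all four steps above. The polygon accepts unbalanced forces, so resonant terms need no balancing step. Collinear or coplanar terminals need no special treatment, and dimensions $d>3$ come at no cost. No result on networks is quoted.

Several ideas are borrowed. The decomposition into rank-one terms is from [1, 2], and the use of equal masses to tune a rank-one network is from [1]. Section 2 is the usual modal analysis. The two moves in Section 5 are those of [3]. The polygon is a form of the funicular polygon of classical graphic statics. The principle behind it, that a junction of three springs fixes the ratios of their tensions, also underlies [5, 6].

Until Section 5, springs may cross, overlap or pass over nodes without interacting.

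## 2. Normal form and necessity

**Eliminating massless nodes.** Write a displacement as $(z,v)$, where $v$ belongs to some set of massless interior nodes. The energy is a sum of squares, say $E=|Gz+Hv|^2$. The forces at these nodes vanish exactly when $v$ minimizes $E(z,\cdot)$. The minimum is attained and equals $Q(z)=|\Pi Gz|^2$, where $\Pi$ is the orthogonal projection onto $(\operatorname{ran}H)^\perp$.

At a minimizer the nonnegative function $E-Q$ vanishes, and hence so does its gradient. Thus $Q$ gives the same forces as $E$ at the remaining nodes, and we may replace $E$ by the *reduced energy* $Q$. Elimination can be done in stages. Reduced energies add over subnetworks that share no eliminated nodes, and they scale with the spring constants.

**Oscillators.** Write each $C_i/\omega_i^2$ as a sum of rank-one matrices $bb^T$. Then (1) becomes

$$W(\omega)=S-\omega^2M+\sum_{j\in J}\frac{\omega^2}{\omega^2-\sigma_j^2}\,b_jb_j^T,\tag{2}$$

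where the $\sigma_j>0$ are the $\omega_i$, with repetitions. Conversely, collecting the terms of (2) with equal $\sigma_j$ gives (1). Terms with $b_j=0$ are omitted.

Call linear coordinates $t=(t_j)$ on the displacements of the interior nodes of positive mass *normalized* if $\sum_p m_p|v_p|^2=\sum_jt_j^2$, the first sum being over those nodes.

**Lemma 1.** *Suppose that, in normalized coordinates, a network has reduced energy*

$$Q(u,t)=u\cdot Su+\sum_{j\in J}(b_j\cdot u+\sigma_jt_j)^2,\tag{3}$$

*where $S$ is symmetric, $\sigma_j>0$, and $J$ is a subset of the indices. Then its response function is (2), where $M$ is the matrix of terminal masses.*

*Proof.* The interior equations are $\frac12\partial Q/\partial t_j=\omega^2t_j$. If $j\notin J$ or $b_j=0$, then $t_j=0$ solves the $j$-th equation, and $t_j$ does not affect the terminal forces. Each other equation reads $\sigma_j\,b_j\cdot u=(\omega^2-\sigma_j^2)t_j$. It is solvable for all $u$ exactly when $\omega^2\ne\sigma_j^2$, and then

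$$b_j\cdot u+\sigma_jt_j=\frac{\omega^2}{\omega^2-\sigma_j^2}\,b_j\cdot u .$$

Substitute this into the terminal force $Su-\omega^2Mu+\sum_{j\in J}(b_j\cdot u+\sigma_jt_j)\,b_j$. ∎

**Proof of (a).** Eliminate all massless interior nodes. By the spectral theorem, there are normalized coordinates in which $Q(0,t)=\sum_j\sigma_j^2t_j^2$ with $\sigma_j\ge0$. If $\sigma_j=0$, then $Q$ is nonnegative and affine in $t_j$, so it does not depend on $t_j$. Completing the square in the other $t_j$ gives (3), with $u\cdot Su=\min_tQ(u,t)\ge0$.

If $u$ is the restriction of a rigid motion, this minimum is zero, and so $Su=0$. Since $S$ is symmetric, its columns are balanced. Lemma 1 finishes the proof. ∎

## 3. The polygon

Let $p_k$, $k\in\mathbb Z/N$, be the vertices of a closed polygon in $\mathbb R^d$ with no three consecutive vertices collinear. Put

$$q_k=\tfrac12(p_{k-1}+p_{k+1}),$$

and assume that these $2N$ points are distinct. The *tied polygon* is the network whose springs are the sides $p_kp_{k+1}$ and the ties $p_kq_k$. Write $v_k$ and $w_k$ for the displacements of $p_k$ and $q_k$.

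**Lemma 2.** *For suitable spring constants, eliminating the vertices $p_k$ leaves the reduced energy*

$$\frac1{2N}\Big(\sum_k(p_k-q_k)\cdot w_k\Big)^2 .$$

*Proof.* Put $g_k=\frac12(p_{k+1}-p_k)$, so that $p_k-q_k=g_{k-1}-g_k$. Choose the spring constants so that $E=\sum_k(\alpha_k^2+\beta_k^2)$, where

$$\alpha_k=g_k\cdot(v_{k+1}-v_k),\qquad \beta_k=(p_k-q_k)\cdot(w_k-v_k).$$

The vectors $g_{k-1}$ and $g_k$ are linearly independent. So the two numbers $\xi_k=g_{k-1}\cdot v_k$ and $\eta_k=g_k\cdot v_k$ can be prescribed freely, and in terms of them

$$\alpha_k=\xi_{k+1}-\eta_k,\qquad \beta_k=(\eta_k-\xi_k)+(p_k-q_k)\cdot w_k .$$

The successive differences of the cyclic sequence $\xi_1,\eta_1,\dots,\xi_N,\eta_N$ range over all $2N$-tuples with sum zero. Hence $(\alpha,\beta)$ ranges over all $2N$-tuples with sum $s=\sum_k(p_k-q_k)\cdot w_k$. The least sum of squares of such a tuple is $s^2/2N$. ∎

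We now choose the polygon so that the terminals are among the midpoints $q_k$.

**Proposition 3.** *Let $f\in\mathbb R^{nd}$ be nonzero, balanced or not. There is a spring network with the following properties.*

- *Its interior nodes lie in $\Omega$ and avoid any prescribed finite set.*
- *After all interior nodes except certain "loose ends" are eliminated, its reduced energy is*
$$(f\cdot u+a\cdot w)^2,\tag{4}$$
*where $w$ is the displacement of the loose ends and $a$ is a fixed nonzero vector.*

*Proof.* Relabel so that $f_1,\dots,f_\ell$ are the nonzero forces, and leave the other terminals unattached. Read indices modulo $\ell$. Let $Z$ consist of the prescribed set and the terminals. Fix $\delta>0$ so small that the points $y_i=x_i+\delta f_i$ are distinct and lie in $\Omega\setminus Z$. For small vectors $e_1,\dots,e_\ell$, take the tied polygon with the $3\ell$ vertices

$$x_1-e_1,\ \ y_1,\ \ x_1+e_1,\quad x_2-e_2,\ \ y_2,\ \ x_2+e_2,\quad\dots,\quad x_\ell-e_\ell,\ \ y_\ell,\ \ x_\ell+e_\ell .$$

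The midpoint of the two neighbours of $y_i$ is the terminal $x_i$. The other $2\ell$ midpoints are the loose ends.

Almost every small $(e_1,\dots,e_\ell)$ is a valid choice, for three reasons.

- All the nodes lie in $\Omega$, because $\Omega$ is open and convex.
- The nodes other than the $x_i$ and $y_i$ are $x_i\pm e_i$ and $\frac12(x_i\pm e_i+y_{i\pm1})$, with matching signs. These are affine functions of $(e_1,\dots,e_\ell)$ with distinct nonzero linear parts. So, outside a null set, they are distinct and avoid $Z$ and the $y_i$.
- The vertices $x_i-e_i,\ y_i,\ x_i+e_i$ are collinear only if $e_i\in\mathbb Rf_i$. Any other three consecutive vertices consist of some $y_i$ and two independently varying points, so they too are collinear only on a null set.

In Lemma 2, the tie from $y_i$ to $x_i$ contributes $\delta f_i\cdot u_i$ to the sum. The coefficients $p_k-q_k$ at the loose ends are nonzero, since no three consecutive vertices are collinear. Rescaling the spring constants gives (4). ∎

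## 4. Synthesis

To *brace* a finite set $P$ of nodes, add $d+1$ new, affinely independent, massless nodes $h_0,\dots,h_d$, called hubs. Join them by springs to one another and to every point of $P$.

**Lemma 4.** *A displacement of a brace has zero energy if and only if it is the restriction of a rigid motion.*

*Proof.* Rigid motions have zero energy. Conversely, let $v$ have zero energy, and let $r(x)=r_0+Rx$ be the affine map that agrees with $v$ at the hubs. The quadratic form $x\cdot Rx$ vanishes on the basis vectors $h_k-h_0$ and on their differences. By polarization it vanishes identically, so $r$ is a rigid motion.

Now $v-r$ has zero energy and vanishes at the hubs. Hence $(v_p-r(p))\cdot(p-h_k)=0$ for all $p\in P$ and all $k$. The vectors $p-h_k$ span $\mathbb R^d$, so $v_p=r(p)$. ∎

We also use the following immediate consequence of the spectral theorem.

> $(*)$ A positive semidefinite quadratic form whose zero set is a hyperplane $\{u: f\cdot u=0\}$ is a positive multiple of $(f\cdot u)^2$.

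**Proof of (b), apart from crossings.** Write $W$ in the form (2). Write $S$ as a sum of matrices $ff^T$, where the $f$ are suitably scaled eigenvectors with positive eigenvalues. Each such $f$ lies in the range of $S$, so it is balanced. We build one network for each term.

*A resonant term $\frac{\omega^2}{\omega^2-\sigma^2}bb^T$.* Apply Proposition 3 to $b$, and give each loose end the mass $\mu=|a|^2/\sigma^2$. Take the coordinates of $\sqrt\mu\,w$ in an orthonormal basis whose first vector is $a/|a|$. They are normalized, and $t_1=a\cdot w/\sigma$. So the reduced energy (4) is $(b\cdot u+\sigma t_1)^2$.

*A static term $ff^T$.* Apply Proposition 3 to $f$, and brace the loose ends. Let $Q(u)$ be the energy left after eliminating all interior nodes.

If $f\cdot u=0$, keep the loose ends and hubs at rest. Then (4) shows that $Q(u)=0$.

Conversely, if $Q(u)=0$, then $u$ extends to a displacement of zero energy. By Lemma 4, this displacement agrees with a rigid motion $r$ on the loose ends. Subtracting $r$ keeps the energy zero and makes $w=0$. So (4) gives $\sum_if_i\cdot(u_i-r(x_i))=0$. Since $f$ is balanced, this says that $f\cdot u=0$.

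By $(*)$, rescaling the spring constants gives $Q(u)=(f\cdot u)^2$.

*Assembly.* Build these networks one after another, with the interior nodes of each lying in $\Omega$ and avoiding $F$ and all earlier nodes. Give the terminals the masses in $M$. The networks share only terminals, so the reduced energy of their union is (3). By Lemma 1, its response function is $W$. If $W$ is constant, then $M=0$ and there are no resonant terms, so no mass has been used. ∎

## 5. Removing crossings

The following lemma completes the proof of the theorem.

**Lemma 5.** *Every network with interior nodes in $\Omega\setminus F$ has the same response function as a noncrossing network with interior nodes in $\Omega\setminus F$.*

*Proof.* We add only massless nodes, and we keep the reduced energy on the original nodes unchanged.

*Step 1: a brace can replace a spring.* Put $e=p-q$ and $z=v_p-v_q$. The pair $(v_p,v_q)$ is the restriction of a rigid motion exactly when $e\cdot z=0$. Indeed, the condition is necessary, and when it holds the skew matrix $(ze^T-ez^T)/|e|^2$ sends $e$ to $z$. By Lemma 4 and $(*)$, a suitably scaled brace on $\{p,q\}$ therefore has the same reduced energy as a given spring $pq$.

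*Step 2: general position.* Delete all springs, and replace each deleted spring $pq$ by such a brace, adding one hub at a time. We maintain three conditions, which hold trivially when there are no springs:

- no spring contains a node or a point of $F$, except as an endpoint;
- no two springs are collinear;
- no three springs meet at a point that is not a node.

Let $Z$ be the finite set consisting of $F$, the present nodes and the present crossing points. Choose the next hub $h\in\Omega$ off every line through two points of $Z$, and off the affine hull of the at most $d$ earlier hubs of its brace. This excludes only finitely many proper affine subspaces. Join $h$ to $p$, to $q$ and to those earlier hubs.

Then $h$ lies neither in $Z$ nor on an old spring. The line of each new spring contains exactly one point of $Z$, namely its other endpoint. So the new springs are not collinear with each other or with old springs, they meet each other only at $h$, and they miss all old crossing points. The three conditions persist.

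*Step 3: a node at each crossing.* There are now finitely many crossing points. Each of them, say $c$, lies in $\Omega\setminus F$ and on exactly two springs, whose unit directions $\nu$ and $\nu'$ are linearly independent. Put a massless node at $c$, and cut each of the two springs there into two springs with twice its constant.

The numbers $\nu\cdot v_c$ and $\nu'\cdot v_c$ can be prescribed independently, and each appears only in the two pieces of the corresponding spring. Since

$$\min_{s\in\mathbb R}\big[\,2k(\alpha-s)^2+2k(s-\beta)^2\,\big]=k(\alpha-\beta)^2,$$

eliminating $c$ restores the energy of both springs. This move removes one crossing and creates none. Repeating it gives a noncrossing network. ∎
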